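\documentclass[reqno,11pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{dsfont}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bp{\begin{proof}}
\newcommand\ep{\end{proof}}
\newcommand\er{\nopagebreak\mbox{\ }\hfill$\diamondsuit$}

\newcommand{\un}{\mathds{1}}
\newcommand\C{\mathbb{C}}
\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Gu}{{\mathcal{G}^{(0)}}}
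\newcommand{\Gxx}{\mathcal{G}^x_x}
\newcommand\Sub{\operatorname{Sub}}
\newcommand\Prob{\operatorname{Prob}}
\newcommand\supp{\operatorname{supp}}
\newcommand\sing{\mathrm{sing}}
\newcommand\eps{\varepsilon}

\begin{document}

\title{Non-Hausdorff \'etale groupoids and locally finite subgroups of isotropy groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine when the regular representation of a locally compact \'etale groupoid at a unit $x$ is weakly contained in the regular representations at the points of a given invariant set. The criterion requires no assumptions on the groupoid or its isotropy, and it is formulated in terms of irreducible representations of finite subgroups of the isotropy group at $x$. The main step is to show that an invariant random subgroup that contains each subgroup $H$ with probability at most $1/|H|$ lies in the locally finite radical. As an application we prove that if the isotropy groups are amenable, then a nonzero singular ideal contains a nonzero element of the convolution algebra. We give two examples. The first shows that infinite locally finite groups cannot be avoided in the criterion. The second is an ample groupoid with simple complex Steinberg algebra and nonsimple reduced C$^*$-algebra.
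\end{abstract}

\maketitle

\section*{Introduction}

The reduced norm on the convolution algebra $C_c(\G)$ of an \'etale groupoid $\G$ is defined by the regular representations $\rho_x$, $x\in\Gu$. If $\G$ is Hausdorff, nothing is lost by restricting $x$ to a dense invariant set $Y$. For non-Hausdorff groupoids this is false, and one is led to the question, going back to Khoshkam and Skandalis~\cite{KS}, when $\rho_x$ is weakly contained in $\rho_Y=\bigoplus_{y\in Y}\rho_y$. Neshveyev and Schwartz~\cite{NS} showed that this is the case if some net in $Y$ has $x$ as its only accumulation point in the isotropy group $\Gamma=\Gxx$. They proved that such a net is also necessary, provided $\sum_k|G_k|^{-1}<1$ for all finite families of distinct nontrivial cyclic subgroups $G_k\subset\Gamma$, and that it is not necessary for $\Gamma=(\Z/2\Z)^2$.

Later work has concentrated on the case where $\ker\rho_Y$ is the singular ideal $J_\sing$, whose vanishing is needed for simplicity of $C^*_r(\G)$, see~\cite{CEPSS,KM}. Brix, Gonzales, Hume and Li~\cite{BGHL} characterized the equality $J_\sing\cap C_c(\G)=0$ and proved that it implies $J_\sing=0$ when the closure of the unit space has finite fibers. Hume~\cite{H1} considered the collection $\X$ of subgroups of $\Gamma$ that arise as limit sets of nets in $Y$. For amenable isotropy groups he showed that $J_\sing=0$ if and only if, at every unit, the regular representation of $\Gamma$ is weakly contained in $\bigoplus_{X\in\X}\lambda_{\Gamma/X}$. For general isotropy his condition is an approximation property involving the groupoid in a neighbourhood of $x$. He obtained an algebraic criterion in several cases, among them direct limits of virtually torsion-free solvable groups. His recent preprint~\cite{H2} states an algebraic criterion for all amenable groups, and more generally when the locally finite members of $\X$ generate an amenable group, in terms of the \emph{finite} members of~$\X$. We will see in Section~\ref{sec:ex1} that this last condition is not necessary, even for abelian $\Gamma$.

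In this paper we answer the question for all $\G$, $Y$ and $x$. By Theorem~\ref{thm:main}, the representation $\rho_x$ is weakly contained in $\rho_Y$ if and only if $\Gamma$ has a locally finite subgroup $L$ such that every irreducible representation of every finite subgroup $K\subset L$ has a nonzero vector fixed by $K\cap X$ for some $X\in\X$ contained in $L$. The same theorem shows that the reduction to quasi-regular representations in~\cite{H1} is valid without amenability.

The proof goes through probability measures on $\X$. Weak containment produces a random subgroup that contains any given subgroup $H$ with probability at most $1/|H|$. Such a random subgroup is obviously locally finite, and the difficulty is to place all its values inside a \emph{single} locally finite group. Using the Furstenberg boundary we make the measure conjugation invariant, at the cost of passing to a subgroup of $\Gamma$. We then prove that an invariant random subgroup satisfying the above bound lies in the locally finite radical (Theorem~\ref{thm:IRS}). This can be compared with the theorem of Bader, Duchesne and L\'ecureux~\cite{BDL} that amenable invariant random subgroups lie in the amenable radical.

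It follows that the criterion of~\cite{NS} holds for many more groups, including all C$^*$-simple groups and all amenable groups without nontrivial locally finite normal subgroups. We also settle the question whether $J_\sing\cap C_c(\G)=0$ implies $J_\sing=0$, and the related question whether simplicity of the complex Steinberg algebra implies that of $C^*_r(\G)$. These originate in~\cite{CEPSS} and were left open in~\cite{BGHL,H1} and by Mart\'inez and Szak\'acs~\cite{MS}, who showed that $J_\sing\cap C_c(\G)$ need not be dense in $J_\sing$. Both answers are positive when the isotropy groups are amenable (Corollary~\ref{cor:singular}) and negative in general (Proposition~\ref{prop:ex2}).

One point remains open. For amenable $\Gamma$ the group $L$ can be taken to be the locally finite radical of $\Gamma$, and we do not know whether this choice works for all groups.

\bigskip

\section{Regular representations of non-Hausdorff \'etale groupoids}\label{sec:groupoid}

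Throughout the paper $\G$ is a locally compact \'etale groupoid with Hausdorff unit space $\Gu$. The $*$-algebra $C_c(\G)$ is spanned by the spaces $C_c(U)$, where $U$ is an open bisection and functions are extended by zero. We write $\G_x=s^{-1}(x)$ and $\G^x=r^{-1}(x)$. The representation $\rho_x$ acts on $\ell^2(\G_x)$ by
$$
\rho_x(f)\delta_t=\sum_{g\in\G_{r(t)}}f(g)\delta_{gt},
$$
and $C^*_r(\G)$ is the completion of $C_c(\G)$ in the norm $\sup_x\|\rho_x(\cdot)\|$. The vector $\delta_x$ is cyclic for $\rho_x$, and $(\rho_x(f)\delta_x,\delta_x)=f(x)$. We write $\pi\prec\pi'$ for weak containment, that is, for $\ker\pi'\subset\ker\pi$.

For a discrete group $\Gamma$, let $\Sub(\Gamma)\subset\{0,1\}^\Gamma$ be the compact space of its subgroups, with $\Gamma$ acting by conjugation. For $X\in\Sub(\Gamma)$ we denote by $\lambda_{\Gamma/X}$ the representation of $\Gamma$ on $\ell^2(\Gamma/X)$, and for $b$ in the group algebra $\C\Gamma$ we shorten $\lambda_{\Gamma/X}(b)\xi$ to $b\xi$. A group is locally finite if its finitely generated subgroups are finite. The largest locally finite normal subgroup of $\Gamma$ is called the locally finite radical and denoted by $R(\Gamma)$. All measures on compact spaces are Radon.

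\smallskip

Fix an invariant subset $Y\subset\Gu$ and a point $x\in\Gu$. Put $\rho_Y=\bigoplus_{y\in Y}\rho_y$ and $\Gamma=\Gxx$. When $x$ is viewed as the unit of $\Gamma$, we denote it by $e$. For every $g\in\Gamma$ choose an open bisection $U_g\ni g$, with $U_e=\Gu$, and define
$$
\kappa\colon Y\to\{0,1\}^\Gamma,\quad\kappa(y)=\{g\in\Gamma\mid y\in U_g\},\qquad \X_Y(x)=\bigcap_U\overline{\kappa(Y\cap U)},
$$
where $U$ runs through the neighbourhoods of $x$ in $\Gu$.

A net in $Y$ converging to $x$ converges to $g\in\Gamma$ if and only if it is eventually in $U_g$, and all its accumulation points in $\G$ lie in $\Gamma$. Hence $X\in\X_Y(x)$ if and only if there is a net $(y_i)_i$ in $Y$ that converges to $x$ and to every point of $X$, and has no accumulation points outside $X$. Such an $X$ is a subgroup, as $y_i=y_iy_i^{-1}$. If $g\in\Gamma$ and $g_i\in U_g$ has source $y_i$, then the net of points $r(g_i)=g_iy_ig_i^{-1}\in Y$ shows that $gXg^{-1}\in\X_Y(x)$. Thus $\X_Y(x)$ is a closed invariant subset of $\Sub(\Gamma)$ that does not depend on our choices. We call its elements the limit subgroups. They are points of the Hausdorff cover of $\G$, see~\cite{T,BGHL}, and when $Y$ is the set of Hausdorff units, $\X_Y(x)$ is the set $\X(x)$ of~\cite{H1}. The sufficient condition of~\cite[Proposition~1.4]{NS} says that $\{e\}\in\X_Y(x)$.

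\smallskip

For $b\in\C\Gamma$, put $\|b\|_2^2=\sum_g|b(g)|^2$ and
$$
\Omega_b=\{X\in\Sub(\Gamma)\mid b\delta_X=\delta_X\}.
$$
If $E=\supp b\cup\{e\}$, then membership of $X$ in $\Omega_b$ depends only on $X\cap E^{-1}E$, so $\Omega_b$ is clopen.

\begin{definition}
A probability measure $\mu$ on $\Sub(\Gamma)$ is called \textbf{admissible} if $\mu(\Omega_b)\le\|b\|_2^2$ for all $b\in\C\Gamma$.
\end{definition}

Conjugation by $g$ maps $\Omega_b$ onto $\Omega_{gbg^{-1}}$. The admissible measures therefore form a weakly$^*$ compact, convex and $\Gamma$-invariant set. We can now formulate our main result.

\begin{theorem}\label{thm:main}
Assume $\G$ is a locally compact \'etale groupoid, $Y\subset\Gu$ is an invariant subset and $x\in\Gu$. Put $\Gamma=\Gxx$ and $\X=\X_Y(x)$. Then the following conditions are equivalent:
\begin{enumerate}
\item[(1)] $\rho_x\prec\rho_Y$;
\item[(2)] the regular representation of $\Gamma$ is weakly contained in $\bigoplus_{X\in\X}\lambda_{\Gamma/X}$;
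\item[(3)] there is an admissible measure with support in $\X$;
\item[(4)] there is a locally finite subgroup $L\subset\Gamma$ with the following property: for every finite subgroup $K\subset L$ and every irreducible complex representation $\sigma$ of $K$, there is $X\in\X$ such that $X\subset L$ and $\sigma$ has a nonzero $(K\cap X)$-invariant vector.
\end{enumerate}
If they are satisfied, then in {\rm(4)} we can take $L=R(\Gamma_z)$, where $\Gamma_z$ is the stabilizer of an arbitrary point $z$ of the Furstenberg boundary of $\Gamma$. In particular, for amenable $\Gamma$ we can take $L=R(\Gamma)$.
\end{theorem}

The implication $(3)\Rightarrow(4)$ and the last statement will be proved in the next section. For the other implications we need two lemmas relating $C_c(\G)$ to $\C\Gamma$. Choose $f_g\in C_c(U_g)$ equal to $1$ near~$g$, and for $b\in\C\Gamma$ put
$$
\tilde b=\sum_{g\in\Gamma}b(g)f_g\in C_c(\G).
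$$
Since $U_g\cap\G_x=U_g\cap\G^x=\{g\}$, for all $b,c\in\C\Gamma$ and $f\in C_c(\G)$ we have
\begin{equation}\label{eq:lift}
(\tilde b*\tilde b^*)(x)=\|b\|_2^2,\qquad(\tilde c^**f*\tilde b)|_\Gamma=c^*(f|_\Gamma)b.
\end{equation}

The first lemma is essentially known, cf.~\cite[Section~2]{KS} and~\cite{H1}.

\begin{lemma}\label{lem:states}
For every $X\in\X$ there is a positive functional $\omega_X$ on $C^*_r(\G)$ that vanishes on $\ker\rho_Y$ and satisfies
$$
\omega_X(\tilde c^**f*\tilde b)=\big((f|_\Gamma)b\delta_X,c\delta_X\big)\quad\text{for all}\quad f\in C_c(\G),\ b,c\in\C\Gamma.
$$
\end{lemma}

\bp
Let $(y_i)_i$ be a net defining $X$. Take an open bisection $V$ and $f\in C_c(V)$. If $V$ contains a point $g\in X$, then this point is unique and $f(y_i)\to f(g)$. Otherwise the net has no accumulation points in $V$, so it eventually leaves the compact support of $f|_V$. By linearity we get $f(y_i)\to\sum_{g\in X}f(g)=((f|_\Gamma)\delta_X,\delta_X)$ for all $f\in C_c(\G)$. Hence the states $(\rho_{y_i}(\cdot)\delta_{y_i},\delta_{y_i})$ converge weakly$^*$, and by~\eqref{eq:lift} their limit has the required properties.
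\ep

As $Y$ is invariant, $\rho_Y$ acts on $\ell^2(r^{-1}(Y))$. For $Z\subset\Gu$, let $P_Z$ be the projection onto the subspace $\ell^2(r^{-1}(Y\cap Z))$.

\begin{lemma}\label{lem:fixed}
For every $b\in\C\Gamma$ there are a clopen set $A\subset\{0,1\}^\Gamma$ containing $\Omega_b$ and an open neighbourhood $U$ of $x$ in $\Gu$ such that $\rho_Y(\tilde b)P=P$ for $P=P_{U\cap\kappa^{-1}(A)}$.
\end{lemma}

\bp
Put $E=\supp b\cup\{e\}$, and let $A$ consist of the sets that have the same intersection with $E^{-1}E$ as some $X\in\Omega_b$. For $g\in E$ and $y$ close to $x$, denote by $g_y$ the element of $U_g$ with source $y$. We have $g_y=h_y$ if and only if $y\in U_h^{-1}U_g$. The open bisections $U_h^{-1}U_g$ and $U_{h^{-1}g}$ both contain $h^{-1}g$, so they agree over a neighbourhood of $x$. We can therefore choose $U$ such that, for all $y\in Y\cap U$ and $g,h\in E$, the element $g_y$ is defined, $f_g(g_y)=1$, and $g_y=h_y$ if and only if $h^{-1}g\in\kappa(y)$.

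Assume $y=r(t)\in U\cap\kappa^{-1}(A)$, and take $X\in\Omega_b$ agreeing with $\kappa(y)$ on $E^{-1}E$. Then, for $g,h\in E$, we have $g_yt=h_yt$ if and only if $gX=hX$. The identity $\sum_gb(g)\delta_{gX}=\delta_X$ thus gives $\rho_Y(\tilde b)\delta_t=\sum_gb(g)\delta_{g_yt}=\delta_t$.
\ep

\bp[Proof of Theorem~\ref{thm:main}, first part]
$(1)\Rightarrow(3)$. By the assumption and the Hahn--Banach theorem, there is a state $\varphi$ on $B(\ell^2(r^{-1}(Y)))$ such that $\varphi(\rho_Y(f))=f(x)$ for $f\in C_c(\G)$. Let $\mu$ be the probability measure on $\{0,1\}^\Gamma$ such that $\mu(A)=\varphi(P_{\kappa^{-1}(A)})$ for all clopen sets $A$.

If $U$ is an open neighbourhood of $x$ in $\Gu$, then $P_U\ge\rho_Y(f)$ for all $f\in C_c(U)$ with $0\le f\le1$, whence $\varphi(P_U)=1$. It follows that $\mu(A)=\varphi(P_{U\cap\kappa^{-1}(A)})$. In particular, the clopen sets disjoint from $\kappa(Y\cap U)$ have measure zero, so $\supp\mu\subset\X$. Given $b\in\C\Gamma$, take $A$ and $P$ as in Lemma~\ref{lem:fixed}. By the Cauchy--Schwarz inequality and~\eqref{eq:lift},
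\begin{equation}\label{eq:CS}
\varphi(P)^2=|\varphi(\rho_Y(\tilde b)P)|^2\le\varphi(\rho_Y(\tilde b*\tilde b^*))\,\varphi(P)=\|b\|_2^2\,\varphi(P).
\end{equation}
Hence $\mu(\Omega_b)\le\mu(A)=\varphi(P)\le\|b\|^2_2$.

\smallskip

$(2)\Rightarrow(3)$. Let $\pi=\bigoplus_{X\in\X}\lambda_{\Gamma/X}$, and take a state $\varphi$ on the algebra of all bounded operators on its space such that $\varphi(\pi(b))=b(e)$. For a clopen set $A\subset\X$, let $Q_A$ be the projection onto the closed span of the vectors $\delta_{gX}$ whose stabilizers $gXg^{-1}$ belong to $A$, and put $\mu(A)=\varphi(Q_A)$. For $A=\X\cap\Omega_b$ we have $\pi(b)Q_A=Q_A$, and the computation~\eqref{eq:CS} shows that $\mu$ is admissible.

\smallskip

$(4)\Rightarrow(1),(2)$. Take a finite set $F\subset\Gamma$, and let $K$ be the finite group generated by $F\cap L$. By Frobenius reciprocity, every irreducible representation $\sigma$ of $K$ is realized on a subspace of $\C K\delta_X\cong\ell^2(K/(K\cap X))$ for some $X\in\X$ contained in $L$. Choose an orthonormal basis in this subspace and multiply it by $(\dim\sigma/|K|)^{1/2}$. Doing this once for every equivalence class of $\sigma$, we get finitely many vectors $b_j\delta_{X_j}$, with $b_j\in\C K$, $X_j\in\X$ and $X_j\subset L$. Consider the function
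$$
\psi_F(g)=\sum_j(gb_j\delta_{X_j},b_j\delta_{X_j}),\qquad g\in\Gamma.
$$
On $K$ it equals $|K|^{-1}\sum_\sigma(\dim\sigma)\operatorname{Tr}\sigma=\un_{\{e\}}$. It vanishes outside $L$, because the vector $b_j\delta_{X_j}$ is supported on $L/X_j$. Thus $\psi_F=\un_{\{e\}}$ on $F\cup\{e\}$, which proves (2).

Next, consider the positive functional $\omega_F=\sum_j\omega_{X_j}(\tilde b_j^*\,\cdot\,\tilde b_j)$ on $C^*_r(\G)$. It vanishes on $\ker\rho_Y$, and by Lemma~\ref{lem:states} we have $\omega_F(f)=\sum_{g\in\Gamma}f(g)\psi_F(g)$ for $f\in C_c(\G)$. Evaluating it on an approximate unit in $C_c(\Gu)$ we see that it is a state. We have $\omega_F(f)=f(x)$ as soon as $F$ contains the finite support of $f|_\Gamma$. Hence the state $(\rho_x(\cdot)\delta_x,\delta_x)$ is the weak$^*$ limit of $(\omega_F)_F$, so it vanishes on $\ker\rho_Y$. As $\delta_x$ is cyclic, we get (1).
\ep

\begin{remark}
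When $b$ is an average of powers of one element, the estimate~\eqref{eq:CS} is a version of~\cite[Lemma~1.9]{NS}. Measures on $\X$ are also used in~\cite{H2}, where the canonical trace is decomposed by means of Renault's disintegration theorem. The locally finite members of $\X$ are singled out there in Theorem~E(2). We do not use any results of that paper.\er
\end{remark}

\bigskip

\section{Invariant random subgroups and local finiteness}\label{sec:IRS}

In this section $\Gamma$ is an arbitrary discrete group. For $S\subset\Gamma$ put $[S]=\{X\in\Sub(\Gamma)\mid S\subset X\}$, and write $[g]$ for $[\{g\}]$.

\begin{definition}
A probability measure $\mu$ on $\Sub(\Gamma)$ is called \textbf{thin} if $\mu([H])\le1/|H|$ for all subgroups $H\subset\Gamma$, where $1/\infty=0$.
\end{definition}

Admissible measures are thin. Indeed, if $E\subset H$ is finite and nonempty and $b=|E|^{-1}\un_E$, then $[H]\subset\Omega_b$ and $\|b\|_2^2=1/|E|$. Note also that if $\mu$ is thin, then every $X\in\supp\mu$ is locally finite, since $\mu([S])>0$ for all finite $S\subset X$. For invariant measures much more is true.

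\begin{theorem}\label{thm:IRS}
If $\mu$ is a thin conjugation invariant probability measure on $\Sub(\Gamma)$, then $X\subset R(\Gamma)$ for all $X\in\supp\mu$.
\end{theorem}

We prepare for the proof with four lemmas. Let us say that a sequence in a set tends to infinity if it eventually leaves every finite subset. The first lemma turns thinness into a bound on indices.

\begin{lemma}\label{lem:index}
Assume $\Gamma$ is countable and $\mu$ is thin. Let $(c_n)_n$ be a sequence in $\Gamma$ such that $\un_{[c_n]}\to f$ weakly in $L^2(\mu)$, and let $K\subset\Gamma$ be a subgroup such that $c_n^{-1}gc_n\to\infty$ for all $g\in\Gamma\setminus K$. Then
$$
f(X)\le\frac{1}{[X:X\cap K]}\quad\text{for}\ \mu\text{-almost all}\ X.
$$
\end{lemma}

\bp
As $\Gamma$ is countable, it suffices to show that if the elements of $T=\{h_1,\dots,h_m\}$ lie in different left cosets of $K$, then $f\le1/m$ almost everywhere on $[T]$. Suppose, on the contrary, that $f>t>1/m$ on a set $W\subset[T]$ of positive measure. We will construct subgroups $H_j$, $j\ge0$, such that
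$$
\mu(W\cap[H_j])\ge t^j\mu(W)\qquad\text{and}\qquad|H_j|\ge m^j.
$$
Thinness then gives $(tm)^j\mu(W)\le1$ for all $j$, which is impossible.

Put $H_0=\{e\}$, and assume $H_j$ has been constructed. It is finite, since $\mu([H_j])>0$. Hence, for $n$ large enough, we have $c_n^{-1}h_k^{-1}h_lc_n\notin H_j$ for all $k\ne l$. By the weak convergence, for large $n$ we also have
$$
\mu(W\cap[H_j]\cap[c_n])\ge t\,\mu(W\cap[H_j]).
$$
Fix such an $n$ and let $H_{j+1}$ be generated by $H_j$, $T$ and $c_n$. This group contains the $m$ disjoint cosets $h_kc_nH_j$, and $W\cap[H_{j+1}]=W\cap[H_j]\cap[c_n]$, because $W\subset[T]$.
\ep

Recall Dietzmann's lemma~\cite[14.5.7]{R}: a finite conjugation invariant set of elements of finite order generates a finite group. The rearrangement of words used in its proof also gives the following probabilistic version.

\begin{lemma}\label{lem:Dietzmann}
Let $\mu$ be a probability measure on $\Sub(\Gamma)$ and $K\subset\Gamma$ a subgroup. Let $N\subset\Gamma$ be a subgroup generated by a set $C$ that consists of elements of finite order and is invariant under conjugation by $N$. Assume there are a Borel set $W\subset\Sub(\Gamma)$ and numbers $M,\delta>0$ such that
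$$
[X:X\cap K]\le M\quad\text{for all}\quad X\in W,\qquad\mu(W\cap[c])\ge\delta\quad\text{for all}\quad c\in C.
$$
Then $[N:N\cap K]<\infty$.
\end{lemma}

\bp
Denote by $o$ the point $K$ of $\Gamma/K$. We have $|Xo|\le M$ for $X\in W$, and we must show that $No$ is finite.

If $c_1,\dots,c_m\in C$ and the points $c_io$ are distinct, then each $X\in W$ contains at most $M$ of the elements $c_i$. Integration over $W$ gives $m\delta\le M$. Thus $Co$ is finite. Since $Cgo=gCo$ for $g\in N$, by induction the sets $C^no$ are finite for all $n\ge0$. They cover $No$, as the elements of $C$ have finite order.

Now take $p\in No$ and write $p=c_1\dots c_no$, with $c_i\in C$ and $n$ as small as possible. It remains to bound $n$ independently of $p$. As $\int_W\sum_i\un_{[c_i]}\,d\mu\ge\delta n$, some $X\in W$ contains $c_i$ for at least $\delta n$ indices~$i$. Move these factors to the right past the other ones, using the identity $cc'=(cc'c^{-1})c$. We get
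$$
p=c_1'\dots c_k'ho,
$$
where $c'_i\in C$, $k\le(1-\delta)n$ and $h$ is a product of elements of $C\cap X$. A shortest such product sending $o$ to $ho$ visits no point of $Xo$ twice, so it has fewer than $M$ factors. By minimality, $n\le(1-\delta)n+M$, that is, $n\le M/\delta$.
\ep

\begin{lemma}\label{lem:finite-image}
Assume $\mu$ is thin and invariant, and $\Gamma$ is generated by a finite set $S$ such that $\mu([a])>0$ for all $a\in S$. Then every finite dimensional unitary representation $\pi$ of $\Gamma$ has finite image. In particular, $\Gamma$ has no infinite virtually abelian quotients.
\end{lemma}

\bp
Let $C$ be the union of the conjugacy classes of the elements of $S$. There is $\eps>0$ such that $\mu([c])\ge\eps$ for all $c\in C$, so these elements have finite order. By Dietzmann's lemma it suffices to show that $\pi(C)$ is finite. If it is not, choose $c_n\in C$ such that the unitaries $\pi(c_n)$ are distinct and converge. For every set $I$ of $k$ indices we have
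$$
k^2\eps^2\le\int\Big(\sum_{n\in I}\un_{[c_n]}\Big)^2d\mu\le k+\sum_{n,m\in I,\ n\ne m}\mu([c_n]\cap[c_m]).
$$
Taking $k>2/\eps^2$, we find arbitrarily large $n\ne m$ with $\mu([c_n]\cap[c_m])\ge\eps^2/2$. By thinness, $c_n^{-1}c_m$ then has order at most $2/\eps^2$. We thus get unitaries $\pi(c_n^{-1}c_m)\ne1$ of bounded order arbitrarily close to $1$, which is impossible.

The last statement holds because a finitely generated virtually abelian group has a faithful finite dimensional unitary representation, induced from an injective character of a free abelian subgroup of finite index.
\ep

A group is called just infinite if it is infinite and all its nontrivial normal subgroups have finite index. By Zorn's lemma, every finitely generated infinite group has a just infinite quotient. The next lemma belongs to Wilson's theory of such groups~\cite{W}; we include a proof for completeness.

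\begin{lemma}\label{lem:just-infinite}
Let $Q$ be a finitely generated just infinite group that is not virtually abelian. Then:
\begin{enumerate}
\item[(i)] every nontrivial element of $Q$ has infinite conjugacy class;
\item[(ii)] if $Q_1$ is a normal subgroup of $Q$ of finite index and $P$ is a normal subgroup of $Q_1$, then $P$ is finitely generated, and no nontrivial element of $P$ centralizes a finite index subgroup of $P$.
\end{enumerate}
\end{lemma}

\bp
(i) The elements with finite conjugacy classes form a normal subgroup. If it were nontrivial, it would have finite index and be finitely generated. Its center would then have finite index as well.

(ii) The group $Q_1$ has no nontrivial abelian normal subgroups. Indeed, such a subgroup would have finitely many conjugates in $Q$, all normal in $Q_1$. By Fitting's theorem~\cite[5.2.8]{R} they would generate a nilpotent group, whose center would be a nontrivial abelian normal subgroup of $Q$, hence of finite index.

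Let $P'$ be the centralizer of $P$ in $Q_1$. It follows that $P\cap P'=\{e\}$, so $B=PP'$ is isomorphic to $P\times P'$. A normal subgroup of $Q_1$ that meets $P$ trivially lies in $P'$. Therefore the normal subgroup $B$ of $Q_1$ meets every nontrivial normal subgroup of $Q_1$ nontrivially. The finitely many conjugates of $B$ in $Q$ have the same property, so their intersection is nontrivial. Hence $B$ has finite index in~$Q$. Then $B$ is finitely generated, and so is its quotient $P$. Finally, if an element of $P$ centralizes a finite index subgroup $P_0\subset P$, then it centralizes $P_0P'$, so it is trivial by (i).
\ep

\bp[Proof of Theorem~\ref{thm:IRS}]
The set $D=\{g\in\Gamma\mid\mu([g])>0\}$ is conjugation invariant and contains every $X\in\supp\mu$. It is therefore enough to prove that every finite subset $S\subset D$ generates a finite group. The image of $\mu$ under the map $X\mapsto X\cap\langle S\rangle$ is a thin invariant measure on $\Sub(\langle S\rangle)$, so we may assume that $\Gamma=\langle S\rangle$.

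Suppose $\Gamma$ is infinite, and let $q\colon\Gamma\to Q$ be a homomorphism onto a just infinite group. By Lemma~\ref{lem:finite-image}, $Q$ is not virtually abelian. Fix $a\in S$ with $q(a)\ne e$.

\smallskip

We begin by choosing a sequence of conjugates of $a$. Let $\pi$ be the unitary representation of $\Gamma$ on $L^2(\mu)$, so that $\pi(g)\un_{[c]}=\un_{[gcg^{-1}]}$. Let $\HH\subset L^2(\mu)$ be the closure of the space of vectors with finite orbits, and write
$$
\un_{[a]}=u+v,\qquad u\in\HH,\quad v\in\HH^\perp.
$$
As $1\in\HH$, we have $(u,1)=\mu([a])>0$, so $\delta:=\|u\|^2/4>0$. Approximating $u$ by a vector with finite orbit, we find a normal subgroup $\Gamma_1\subset\Gamma$ of finite index such that $\|\pi(g)u-u\|\le\|u\|/2$ for all $g\in\Gamma_1$. Then
\begin{equation}\label{eq:correlation}
\operatorname{Re}(\pi(g)u,\pi(h)u)\ge2\delta\quad\text{for all}\quad g,h\in\Gamma_1.
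\end{equation}
Put $C=\{gag^{-1}\mid g\in\Gamma_1\}$ and $N=\langle C\rangle$. The set $C$ is the conjugacy class of $a$ in the group $\Gamma_1\langle a\rangle\supset N$, so it is invariant under conjugation by $N$. Its elements have finite order by thinness, and $q(C)$ is infinite by Lemma~\ref{lem:just-infinite}(i).

Consider the representation of $\Gamma_1$ on $\HH^\perp\oplus\ell^2(q(C))$, where the action on $q(C)$ is by conjugation. Neither summand has a nonzero finite dimensional invariant subspace. For $\HH^\perp$ this is because the $\Gamma$-translates of such a subspace would span a finite dimensional space, which lies in $\HH$ by Lemma~\ref{lem:finite-image}. For $\ell^2(q(C))$ this is because, by transitivity, the projection onto such a subspace would have constant diagonal, while its trace is finite. A unitary representation without nonzero finite dimensional subrepresentations is weakly mixing: any finitely many matrix coefficients can be made simultaneously arbitrarily small, see~\cite[Theorem~2.23]{KL}. As our Hilbert space is separable, there are $g_n\in\Gamma_1$ along which the representation tends to zero in the weak operator topology. Put $c_n=g_nag_n^{-1}\in C$. Then
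\begin{equation}\label{eq:escape}
\pi(g_n)v\to0\ \ \text{weakly}\qquad\text{and}\qquad q(c_n)\to\infty.
\end{equation}

Passing to a subsequence, we may assume that $\pi(g_n)u$ converges weakly to some $f\in\HH$. Then $\un_{[c_n]}\to f$ weakly, so $0\le f\le1$. By a diagonal argument we may also assume that, for every $g\in\Gamma$, the sequence $(q(c_n^{-1}gc_n))_n$ either is eventually constant or tends to infinity. The elements $g$ of the first kind form a subgroup $K\subset\Gamma$.

\smallskip

We claim that $N\cap K$ has finite index in $N$. For $c=hah^{-1}$ with $h\in\Gamma_1$, we get from~\eqref{eq:correlation} that
$$
\int_{[c]}f\,d\mu=(f,\pi(h)u)=\lim_n(\pi(g_n)u,\pi(h)u)\ge2\delta.
$$
Hence the set $W=\{X\mid f(X)\ge\delta\}$ satisfies $\mu(W\cap[c])\ge\delta$ for all $c\in C$. By Lemma~\ref{lem:index}, after removing a null set from $W$ we have $[X:X\cap K]\le1/\delta$ for all $X\in W$. The claim now follows from Lemma~\ref{lem:Dietzmann}.

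\smallskip

The group $P=q(N\cap\Gamma_1)$ is normal in $Q_1=q(\Gamma_1)$, so it is finitely generated by Lemma~\ref{lem:just-infinite}(ii). By the claim, $P_0=q(N\cap\Gamma_1\cap K)$ has finite index in $P$, so it is finitely generated too. Applying the definition of $K$ to a finite set of generators, we see that $q(c_nc_m^{-1})$ centralizes $P_0$ for all sufficiently large $n$ and $m$. All elements of $C$ are congruent to $a$ modulo $\Gamma_1$, so $q(c_nc_m^{-1})\in P$. By Lemma~\ref{lem:just-infinite}(ii) we conclude that $q(c_n)=q(c_m)$ for all large $n$ and $m$. This contradicts~\eqref{eq:escape}.
\ep

For nonamenable $\Gamma$ we cannot make an admissible measure invariant by averaging. We use instead the Furstenberg boundary $\partial_F\Gamma$, the universal minimal strongly proximal compact $\Gamma$-space, in a way modelled on the work on C$^*$-simplicity~\cite{BKKO,K}. This space is a point when $\Gamma$ is amenable. We need two of its standard properties, see~\cite[Section~4]{F} and~\cite[Chapter~III]{G}:
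\begin{enumerate}
\item[(B1)] there is a continuous equivariant map from $\partial_F\Gamma$ into every nonempty compact convex set on which $\Gamma$ acts by affine homeomorphisms;
\item[(B2)] the only continuous equivariant map $\partial_F\Gamma\to\Prob(\partial_F\Gamma)$ is $z\mapsto\delta_z$.
\end{enumerate}

\begin{proposition}\label{prop:boundary}
Assume a closed invariant set $\X\subset\Sub(\Gamma)$ contains the support of an admissible measure. Then, for every $z\in\partial_F\Gamma$, there is an admissible measure $\mu_z$ with support in $\X\cap\Sub(R(\Gamma_z))$.
\end{proposition}

\bp
Consider the compact $\Gamma$-space
$$
Z=\{(X,\nu)\in\X\times\Prob(\partial_F\Gamma)\mid g\nu=\nu\ \text{for all}\ g\in X\}.
$$
Let $\mathcal M$ be the set of probability measures on $Z$ with admissible first marginal. It is compact, convex and $\Gamma$-invariant. It is also nonempty. Indeed, if $\mu$ is admissible and $\supp\mu\subset\X$, then every $X\in\supp\mu$ is locally finite, hence amenable, and so it fixes a probability measure on $\partial_F\Gamma$. Thus $\supp\mu$ lies in the image of $Z$, and $\mu$ lifts to $Z$ by the Hahn--Banach theorem.

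By (B1) there is a continuous equivariant map $\partial_F\Gamma\to\mathcal M$, $z\mapsto m_z$. By (B2) we have
$$
\int_Z\nu\,dm_z(X,\nu)=\delta_z.
$$
Since $\delta_z$ is an extreme point of $\Prob(\partial_F\Gamma)$, it follows that $\nu=\delta_z$, and therefore $X\subset\Gamma_z$, for all $(X,\nu)\in\supp m_z$. The first marginal $\mu_z$ of $m_z$ is thus an admissible measure with support in $\X\cap\Sub(\Gamma_z)$. It is $\Gamma_z$-invariant by equivariance, and it remains to apply Theorem~\ref{thm:IRS} to $\Gamma_z$.
\ep

\bp[Proof of Theorem~\ref{thm:main}, second part]
Assume (3). Fix $z\in\partial_F\Gamma$, put $L=R(\Gamma_z)$ and take $\mu_z$ as in Proposition~\ref{prop:boundary}. Let $\sigma$ be an irreducible representation of a finite subgroup $K\subset L$, and let $p_\sigma\in\C K$ be the corresponding central projection. For $b=1-p_\sigma$ we have
$$
\mu_z(\Omega_b)\le\|b\|_2^2=1-\frac{(\dim\sigma)^2}{|K|}<1.
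$$
Hence there is $X\in\X$ such that $X\subset L$ and $p_\sigma\delta_X\ne0$. Then $\sigma$ occurs in $\C K\delta_X\cong\ell^2(K/(K\cap X))$, so it has a nonzero $(K\cap X)$-invariant vector. This proves (4) for our choice of $L$.
\ep

\bigskip

\section{Special isotropy groups and the singular ideal}\label{sec:applications}

We return to the notation of Theorem~\ref{thm:main}. Call a finite group fixed-point-free if it has a nonzero complex representation in which no nontrivial element fixes a nonzero vector. This representation can be taken irreducible. Examples are the cyclic groups and the finite subgroups of $SU(2)$.

\begin{corollary}\label{cor:net}
Assume $\Gamma=\Gxx$ satisfies one of the following conditions:
\begin{enumerate}
\item[(i)] every finite subgroup of $\Gamma$ is fixed-point-free;
\item[(ii)] $\Gamma$ is amenable and every finite subgroup of $R(\Gamma)$ is fixed-point-free;
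\item[(iii)] $\Gamma$ is C$^*$-simple.
\end{enumerate}
Then $\rho_x\prec\rho_Y$ if and only if $\{e\}\in\X_Y(x)$, that is, some net in $Y$ has $x$ as its only accumulation point in $\Gxx$.
\end{corollary}

\bp
If $\{e\}\in\X$, then condition (4) holds with $L=\{e\}$. Conversely, assume $\rho_x\prec\rho_Y$, so that (4) holds with $L=R(\Gamma_z)$. In each case all finite subgroups $K\subset L$ are fixed-point-free; for (iii) we use that a C$^*$-simple group acts freely on its Furstenberg boundary~\cite[Theorem~3.1]{BKKO}. Hence for every such $K$ there is $X_K\in\X$ with $X_K\subset L$ and $X_K\cap K=\{e\}$. As $K$ increases, the groups $X_K$ converge to $\{e\}$, and $\X$ is closed.
\ep

Already case (i) contains~\cite[Corollary~1.10]{NS}. Indeed, assume the nontrivial cyclic subgroups $G_k$ of a finite group $K$ satisfy $\sum_k|G_k|^{-1}<1$. Then the spaces of $G_k$-invariant vectors in $\ell^2(K)$ span a proper invariant subspace, and its orthogonal complement shows that $K$ is fixed-point-free. Among finite groups condition (i) cannot be weakened, see Remark~\ref{rem:sharp}.

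\smallskip

We next compare weak containment with its purely algebraic counterpart. Consider the condition
\begin{enumerate}
\item[(5)] the representation $\bigoplus_{X\in\X}\lambda_{\Gamma/X}$ is injective on $\C\Gamma$.
\end{enumerate}
Since $\X$ is invariant, it means that there is no nonzero $b\in\C\Gamma$ with $b\delta_X=0$ for all $X\in\X$. The following is a pointwise form of~\cite[Theorem~F]{H1}, see also~\cite[Theorem~4.2]{BGHL}.

\begin{lemma}\label{lem:algebraic}
Condition {\rm(5)} holds if and only if $C_c(\G)\cap\ker\rho_Y\subset\ker\rho_x$.
\end{lemma}

\bp
If $f$ belongs to the ideal $I=C_c(\G)\cap\ker\rho_Y$ of $C_c(\G)$, then $\lambda_{\Gamma/X}(f|_\Gamma)=0$ for all $X\in\X$ by Lemma~\ref{lem:states}. So (5) implies that $f(x)=0$ for all $f\in I$, and then $\rho_x(I)=0$ by cyclicity of $\delta_x$.

Conversely, assume $0\ne a\in\C\Gamma$ and $a\delta_X=0$ for all $X\in\X$. Put $b=1-a$ and take $A$ and $U$ as in Lemma~\ref{lem:fixed}. Then $\X\subset A$, so by compactness we can shrink $U$ to get $\kappa(Y\cap U)\subset A$. Take $f\in C_c(U)$ with $f(x)=1$. The function $f-\tilde b*f$ lies in $\ker\rho_Y$. Its restriction to $\Gamma$ is $a$, so it does not lie in $\ker\rho_x$.
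\ep

\begin{theorem}\label{thm:amenable}
If $\Gamma=\Gxx$ is amenable, then conditions {\rm(1)--(4)} of Theorem~\ref{thm:main} are equivalent to~{\rm(5)}. In other words, $\rho_x\prec\rho_Y$ if and only if $C_c(\G)\cap\ker\rho_Y\subset\ker\rho_x$.
\end{theorem}

\bp
Clearly, (2) implies (5). Assuming (5), we will construct an admissible measure on $\X$.

Let $F\subset\Gamma$ be finite and nonempty. The restrictions to $F$ of the functions $\un_{gX}$ ($g\in\Gamma$, $X\in\X$) span $\ell^2(F)$, since an element $a$ orthogonal to all of them satisfies $a\delta_X=0$ for all $X\in\X$. Choose among them a basis $\xi_j=\un_{g_jX_j}|_F$, $1\le j\le|F|$, and let $\mu_F$ be the average of the point masses at the groups $X_j$.

Fix $b\in\C\Gamma$ and put $F'=\{t\in F\mid t\supp b\subset F\}$. Define an operator $T$ on $\ell^2(F)$ by
$$
(T\xi)(t)=\sum_{h\in\supp b}b(h)\xi(th)\quad\text{for}\ t\in F',\qquad(T\xi)(t)=\xi(t)\quad\text{for}\ t\in F\setminus F'.
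$$
If $X\in\Omega_b$, then $\sum_hb(h)\un_{gX}(th)=(tb\delta_X,\delta_{gX})=\un_{gX}(t)$ for all $g,t\in\Gamma$. Thus $T\xi_j=\xi_j$ whenever $X_j\in\Omega_b$, and consequently
$$
|F|\,\mu_F(\Omega_b)\le\dim\ker(T-1)\le\operatorname{Tr}(T^*T)=|F'|\,\|b\|_2^2+|F\setminus F'|.
$$
Along a right F{\o}lner net we have $|F\setminus F'|/|F|\to0$ for every $b$. As the sets $\Omega_b$ are clopen, any weak$^*$ cluster point of the measures $\mu_F$ along this net is admissible.
\ep

Assume now that $\G$ is covered by countably many open bisections. A unit $y$ is called dangerous~\cite{KM} if some net in $\Gu$ converges both to $y$ and to a point of $\G^y_y\setminus\{y\}$. The remaining units, also called Hausdorff, form an invariant set $Y_0$, which is dense by~\cite[Lemma~7.15]{KM}. By~\cite[Proposition~1.12]{NS}, the singular ideal of $C^*_r(\G)$ is given by
\begin{equation}\label{eq:singular}
J_\sing=\bigcap_{y\in Y}\ker\rho_y\quad\text{for every dense subset}\quad Y\subset Y_0.
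\end{equation}
Equivalently, it consists of the elements whose nonvanishing sets in $\G$ have empty interior, see~\cite[Proposition~7.18]{KM} and~\cite[Lemma~4.1]{BGHL}.

For ample $\G$, the complex Steinberg algebra $\C\G\subset C_c(\G)$ is the span of the characteristic functions of compact open bisections. If $\G$ is also second countable, then $\C\G$ is simple if and only if $\G$ is minimal and effective and $J_\sing\cap\C\G=0$, while $C^*_r(\G)$ is simple if $\G$ is minimal and effective and $J_\sing=0$, see~\cite[Theorems~3.14 and~4.10]{CEPSS}.

\begin{corollary}\label{cor:singular}
Assume $\G$ is a locally compact \'etale groupoid covered by countably many open bisections.
\begin{enumerate}
\item[(i)] We have $J_\sing=0$ if and only if the pair $(\Gxx,\X_{Y_0}(x))$ satisfies condition {\rm(4)} of Theorem~\ref{thm:main} for every $x\in\Gu$.
\item[(ii)] If the isotropy groups are amenable, then $J_\sing=0$ if and only if $J_\sing\cap C_c(\G)=0$.
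\item[(iii)] If $\G$ is second countable and ample, the isotropy groups are amenable and $\C\G$ is simple, then $C^*_r(\G)$ is simple.
\end{enumerate}
\end{corollary}

\bp
By~\eqref{eq:singular}, $J_\sing=0$ if and only if $\rho_x\prec\rho_{Y_0}$ for all $x$. So (i) and (ii) follow from Theorems~\ref{thm:main} and~\ref{thm:amenable}. In the ample case the functions $f_g$ and $f$ in the proof of Lemma~\ref{lem:algebraic} can be chosen in $\C\G$. Hence $J_\sing\cap\C\G=0$ already implies (5) at every unit, and we get (iii).
\ep

\begin{remark}
Let $S$ be a left cancellative monoid and $\G(S)$ its Spielberg groupoid. By~\cite[Section~2]{NS}, the canonical surjection $C^*_r(\G(S))\to C^*_r(S)$ is the regular representation at a point of the orbit $Y=\{\chi_s\mid s\in S\}$. It is therefore an isomorphism if and only if condition (4) holds for this $Y$ at every unit. The sufficient condition of C$^*$-regularity introduced in~\cite{NS} is the case where one can always take $L=\{e\}$.\er
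\end{remark}

\bigskip

\section{Example without finite limit subgroups}\label{sec:ex1}

Our aim here is to show that the group $L$ in Theorem~\ref{thm:main}, and even the individual groups $X$, may have to be infinite.

\begin{proposition}\label{prop:ex1}
There is a second countable, minimal and effective ample groupoid with $J_\sing=0$ and a unit $x$ such that $\Gxx$ is abelian and all groups in $\X_{Y_0}(x)$ are infinite.
\end{proposition}

We first realize a given pair $(\Gamma,\X)$ by a minimal groupoid. A different realization was given in~\cite{H1}. Ours is a groupoid of a self-similar action on an infinite alphabet, of the type studied in~\cite{SS} and~\cite{MS}.

\begin{lemma}\label{lem:realization}
Let $\Gamma$ be a countable group and $\X\subset\Sub(\Gamma)$ a closed invariant set satisfying condition~{\rm(5)}. Then there is a second countable, minimal and effective ample groupoid $\G$ with a unit $x$ and a dense invariant set $Y\subset Y_0$ such that $\Gu\setminus Y$ is the orbit of $x$, $\Gxx=\Gamma$ and $\X_Y(x)=\X$. We have $J_\sing\cap C_c(\G)=0$, and $J_\sing=0$ if and only if $(\Gamma,\X)$ satisfies condition {\rm(4)}.
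\end{lemma}

\bp
Choose a sequence $(X_n)_n$ in $\X$ having every point of $\X$ as a cluster point, and consider the $\Gamma$-set $\A=\bigsqcup_n\Gamma/X_n$ as an alphabet. By (5), every $g\ne e$ lies outside some $X\in\X$, so it moves infinitely many letters.

Let $Z$ be the set of finite and right infinite words in $\A$, with the topology generated by the sets $uZ$ ($u$ a finite word) and their complements. It is compact, metrizable and totally disconnected. A neighbourhood base at a finite word $u$ is formed by the sets $uZ\setminus\bigcup_{\alpha\in F}u\alpha Z$, with $F\subset\A$ finite, and at an infinite word by the sets $uZ$ containing it. In particular, every nonempty open set contains a set of the form $uZ$.

Let $\Gamma$ act on $Z$ by changing only the first letter and fixing the empty word. For finite words $u,v$ and $g\in\Gamma$, consider the homeomorphism
$$
\theta_{u,g,v}\colon vZ\to uZ,\qquad vw\mapsto u\,g(w).
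$$
Together with the empty map these form an inverse semigroup. Let $\G$ be its groupoid of germs, two maps having the same germ at a point if they agree in a neighbourhood of it. This groupoid is second countable, ample and effective. It is minimal, since every orbit meets every set $uZ$.

Let $x$ be the empty word and $Y$ the dense invariant set of infinite words. The finite words form the orbit of $x$. Near a point of $Y$ each of our maps coincides with some $\theta_{u,e,v}$. If $u=v$, this is an identity map. If $u\ne v$, it fixes no finite word, so its germs form an open set disjoint from $\Gu$. Hence $Y\subset Y_0$.

The group $\Gxx$ consists of the germs of the elements of $\Gamma$. These germs are distinct, as every $g\ne e$ moves infinitely many letters. If we take for $U_g$ the set of all germs of $g$, then $\kappa(y)$ is the stabilizer of the first letter of $y$. Thus $\X_Y(x)$ is the set of cluster points of the stabilizers of $\alpha\in\A$ as $\alpha\to\infty$, which is $\X$.

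Finally, $J_\sing=\ker\rho_Y$ by~\eqref{eq:singular}, and $\rho_x\oplus\rho_Y$ is faithful on $C^*_r(\G)$. The last statement therefore follows from Lemma~\ref{lem:algebraic} and Theorem~\ref{thm:main}.
\ep

\bp[Proof of Proposition~\ref{prop:ex1}]
Let $\Gamma=\bigoplus_\N\Z/2\Z$, and let $\X$ be the set of subgroups of index at most two. It is closed, being the image of the compact dual group under the continuous map $\chi\mapsto\ker\chi$. Every character $\chi$ of $\Gamma$ occurs in $\lambda_{\Gamma/\ker\chi}$, so $\bigoplus_{X\in\X}\lambda_{\Gamma/X}$ is faithful on $C^*(\Gamma)=C(\hat\Gamma)$. Thus (2) and (5) hold. Condition (4) holds with $L=\Gamma$, since characters of subgroups extend to $\Gamma$. Now apply Lemma~\ref{lem:realization}. All groups in $\X$ are infinite; in particular, the points of the orbit of $x$ are dangerous, so $Y=Y_0$.
\ep

\begin{remark}
Corollary~B of~\cite{H2}, in the version dated December 3, 2026, asserts that for countable amenable $\Gamma$ condition (2) is equivalent to a spanning property of the cosets of the finite groups in $\X$. The pair $(\Gamma,\X)$ above satisfies (2), by an argument independent of the rest of this paper, although $\X$ contains no finite groups. So the necessity part of that assertion does not hold as stated. By Proposition~\ref{prop:ex1}, the same applies to its groupoid version~\cite[Theorem~G]{H2}.\er
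\end{remark}

\begin{remark}\label{rem:sharp}
Let $\Gamma$ be a finite group that is not fixed-point-free, and let $\X$ consist of all its nontrivial subgroups. Every irreducible representation of $\Gamma$ then occurs in some $\lambda_{\Gamma/X}$, $X\in\X$, so (2) and (5) hold. Lemma~\ref{lem:realization} gives a groupoid with $\rho_x\prec\rho_Y$ and $\{e\}\notin\X_Y(x)$. Hence the finite groups for which the conclusion of Corollary~\ref{cor:net} always holds are exactly the fixed-point-free ones.\er
\end{remark}

\bigskip

\section{Example of a simple Steinberg algebra with nonsimple completion}\label{sec:ex2}

We finish by showing that amenability cannot be dropped from Theorem~\ref{thm:amenable} or from parts (ii) and (iii) of Corollary~\ref{cor:singular}.

\begin{proposition}\label{prop:ex2}
There is a second countable, minimal and effective ample groupoid $\G$ such that $J_\sing\cap C_c(\G)=0$ and $J_\sing\ne0$. The algebra $\C\G$ is simple, but $C^*_r(\G)$ is not.
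\end{proposition}

Let $\Gamma$ be the free group on three generators $a_1,a_2,a_3$. Let $\X$ be the set of subgroups $X$ such that every conjugate of $X$ contains at least one of the generators. This set is closed and invariant.

\begin{lemma}\label{lem:free}
The pair $(\Gamma,\X)$ satisfies condition {\rm(5)}.
\end{lemma}

\bp
Take $0\ne b\in\C\Gamma$, and let $w=t_n\dots t_1$ be a reduced word of maximal length in $\supp b$, with letters $t_j\in\{a_1^{\pm1},a_2^{\pm1},a_3^{\pm1}\}$. For every reduced word $u$ choose a generator $\ell(u)$ such that $u$ does not begin with $\ell(u)^{\pm1}$ and, if $u=t_j\dots t_1$ for some $0\le j<n$, also $t_{j+1}\ne\ell(u)^{\pm1}$. This is possible, since at most two generators are excluded.

Let $T$ be the smallest set of reduced words that contains the empty word $e$ and contains $tu$ whenever $u\in T$, $t$ is a letter different from $\ell(u)^{\pm1}$ and $tu$ is reduced. Then $w\in T$. For a letter $t$ and $u\in T$, put
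$$
t\cdot u=\begin{cases}u,&\text{if}\ t=\ell(u)^{\pm1},\\ \text{the reduced form of}\ tu,&\text{otherwise}.\end{cases}
$$
In the second case $t\cdot u\in T$ and $t\ne\ell(t\cdot u)^{\pm1}$, whether or not there is a cancellation. Hence $t^{-1}\cdot(t\cdot u)=u$, and we get a transitive action of $\Gamma$ on $T$. Every point $u$ is fixed by the generator $\ell(u)$, so the stabilizer $X$ of $e$ belongs to $\X$.

A letter can make a word of $T$ longer only by being prefixed to it. Therefore $w$ is the only element of $\Gamma$ of length at most $n$ that maps $e$ to $w$. It follows that $(b\delta_X,\delta_{wX})=b(w)\ne0$.
\ep

\bp[Proof of Proposition~\ref{prop:ex2}]
By Lemma~\ref{lem:free} we can apply Lemma~\ref{lem:realization} to $(\Gamma,\X)$. We get a minimal and effective groupoid with $J_\sing\cap C_c(\G)=0$, so $\C\G$ is simple by~\cite[Theorem~3.14]{CEPSS}. Every group in $\X$ contains an element of infinite order, so condition (4) fails and $J_\sing\ne0$. (As $\Gamma$ is torsion-free, this step also follows from~\cite[Corollary~1.10]{NS}.) The ideal $J_\sing=\ker\rho_Y$ is proper, so $C^*_r(\G)$ is not simple.
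\ep

\bigskip

\end{document}
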